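\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\trdeg}{trdeg}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Absolute Galois Groups and their Solvable Quotients]{Absolute
Galois Groups that are not Determined by their Solvable Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\parskip 8pt plus 2pt

Let $F$ be a field containing a primitive $p$th root of unity, $G_F$
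its absolute Galois group, and $G_F(p)$ the maximal pro-$p$ quotient
of $G_F$. The ring $H^*(G_F,\Fp)$ can be read off from a quotient of
$G_F(p)$ of nilpotency class two, and a homomorphism
$G_F(p)\to G_{F'}(p)$ which is bijective on these quotients is itself
bijective \cite{MSp,CEM}. Two questions ask how much of the group can
be rebuilt when no homomorphism is given. For $p=2$ they go back to
the work of Ware and of Jacob and Ware on Witt rings \cite{W,JW}.
\begin{enumerate}
    \item[(A)] Is $G_F(p)$ determined by its cohomology and its
    action on roots of unity? In particular, is it determined by its
    cohomology if $F$ contains all roots of unity?
    \item[(B)] Does a decomposition of $H^*(G_F,\Fp)$ as a direct
    product come from a decomposition of $G_F(p)$ as a free product?
\end{enumerate}
We answer both questions in the negative, for all primes. In
section~\ref{se:local} we prove that the fundamental group of a local
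algebra with a large residue field is an absolute Galois group, and we
deduce that certain pushouts are absolute Galois groups. In
section~\ref{se:push} we attach an invariant to such pushouts.
Sections~\ref{se:proof}--\ref{se:pi} apply these results to (A) and
(B), and section~\ref{se:prop} gives examples for (A) in which the
absolute Galois group is itself a pro-$p$-group.

Throughout, $C$ is an algebraically closed field of characteristic
$0$ and $\kappa$ is its cardinality. Subgroups of profinite groups are
closed and homomorphisms are continuous. The derived series of $G$ is
$D^0G=G$, $D^{n+1}G=[D^nG,D^nG]$. Our first theorem says that the
answer to (A) remains negative even if one is given every quotient
$G_F/D^nG_F$.

\begin{theorem}\label{th:main}
    There exist fields $F_0,F_1,F_2,\dots$, each containing $C$ and
    of cardinality $\kappa$, with the following properties.
    \begin{enumerate}
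        \item For all $i$, $j$ and $n$,
        \begin{equation*}
            G_{F_i}/D^nG_{F_i}\simeq G_{F_j}/D^nG_{F_j}.
        \end{equation*}
        \item For each $m\ge 2$ the graded rings
        $H^*(G_{F_i},\Z/m)$ are all isomorphic. So are the Witt rings
        $W(F_i)$.
        \item For each prime $p$ the groups $G_{F_i}(p)$ are pairwise
        nonisomorphic.
    \end{enumerate}
\end{theorem}
\noindent For $C=\overline{\Q}$ these fields are countable.

In (B), direct products are taken among connected graded algebras, so
that the product is the direct sum in positive degrees. The
\emph{radical} of such an algebra consists of the elements of degree
$1$ which annihilate all elements of degree $1$. It is always a direct
factor of Galois cohomology, and it follows from \cite{BL,BFLQ} that
this degenerate factor need not come from a free factor. The question
that remains concerns algebras with zero radical.

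\begin{theorem}\label{th:dec}
    There exist fields $F$, $F'$, $F''$, each containing $C$ and of
    cardinality $\kappa$, such that the following hold for every
    prime $p$.
    \begin{enumerate}
        \item $H^*(G_F,\Fp)\simeq H^*(G_{F'},\Fp)\times
        H^*(G_{F''},\Fp)$. Both factors are nontrivial and have zero
        radical, and the second is finite.
        \item $G_F(p)$ is not a free pro-$p$ product of two
        nontrivial subgroups.
        \item There is no field extension $L/F$ for which the
        restriction map to $H^*(G_L,\Fp)$ is, up to isomorphism, the
        projection onto the first factor.
    \end{enumerate}
\end{theorem}

\begin{corollary*}
    There is a field $F$ with trivial Kaplansky radical such that
    $W(F)$ is a nontrivial direct product in the category of abstract
    Witt rings, while $G_F(2)$ is freely indecomposable.
\end{corollary*}

The known results point the other way. When $G_F(p)$ is finitely
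generated, Pstr\k{a}gowski's recent proof of the elementary type
conjecture \cite{Ps} describes the group recursively, and
\cite[Theorem~1.6]{Ps} gives a positive answer to (B). Efrat \cite{E}
answered (B) positively for pythagorean fields and $p=2$, and the
realization of factors by extension fields, as in
Theorem~\ref{th:dec}(3), was studied in \cite{AEJ,JW}. Function fields
of dimension at least two over the algebraic closure of a finite field
are distinguished from one another by abelian-by-central quotients
\cite{BT,Po}, and number fields by $G_F/D^3G_F$ \cite{ST}. The closest
negative result on (A) that we know in the literature is the failure
of formality for Galois cochains \cite{MS}, which does not produce a
second field with the same cohomology.

The norm residue theorem of Rost and Voevodsky enters only in the
assertions about cohomology rings. The constructions of the fields,
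and the proofs that their Galois groups differ, do not depend on it.

\section{Local Rings and Pushouts}\label{se:local}

For a commutative local ring $R$ we write $\pi_1(R)$ for the \'etale
fundamental group of its spectrum. Given homomorphisms
$\Pi\leftarrow H\to\Gamma$ of profinite groups, not necessarily
injective, we write $\Pi\star_H\Gamma$ for their pushout. For
pro-$p$-groups the same symbol denotes the pushout in the category of
pro-$p$-groups, and we omit $H$ when it is trivial. Thus
$(\Pi\star_H\Gamma)(p)=\Pi(p)\star_{H(p)}\Gamma(p)$.

\begin{theorem}\label{th:local}
    Let $k_0$ be a field, $\lambda$ an infinite cardinal, and $R$ a
    local $k_0$-algebra with residue field $E$. If
    \begin{equation*}
        \vert R\vert\le\lambda\le\trdeg_{k_0}E,
    \end{equation*}
    then $\pi_1(R)\simeq G_F$ for some field $F$ with
    $k_0\subset F\subset R$.
\end{theorem}
\noindent For instance, the theorem applies with $k_0=\overline\Q$ to
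every local ring of a complex algebraic variety, singular or not.

\begin{theorem}\label{th:push}
    Let $A$ be a local $C$-algebra of cardinality $\kappa$ with
    residue field $k$. Let $E$ be a subfield of $k$ containing $C$
    with $\trdeg_CE=\kappa$. Then $\pi_1(A)\star_{G_k}G_E$ is the
    absolute Galois group of a field of cardinality $\kappa$
    containing $C$.
\end{theorem}

Theorem~\ref{th:push} may be compared with the theorem that free
products of absolute Galois groups are absolute Galois groups
\cite{Er,K}. The proof of Theorem~\ref{th:local} combines Waterhouse's
realization of a profinite group by permutations of variables
\cite{Wa} with the linear change of variables familiar from the theory
of generic Galois extensions \cite{Sa}.

We call an action of a profinite group $G$ on a field $L$
\emph{smooth} if every element of $L$ has an open stabilizer. If the
action is smooth and faithful, then $L/L^G$ is Galois with group $G$.

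\begin{proof}[Proof of Theorem~\ref{th:local}]
    Set $G=\pi_1(R)$. For each open normal subgroup $N$ of $G$, let
    $R_N$ be the corresponding connected Galois $R$-algebra with group
    $G/N$, and let $\tilde R$ be the union of the $R_N$. Then
    $\tilde R$ has no nontrivial idempotents, $\tilde R^G=R$, and
    every finite \'etale $\tilde R$-algebra is split. Fix a
    homomorphism $\phi\colon\tilde R\to\bar E$ extending $R\to E$,
    where $\bar E$ is an algebraic closure of $E$.

    Each $R_N$ is a free $R$-module of finite rank, and so is given by
    finitely many structure constants in $R$. Since $R_N$ determines
    $N$, there are at most $\lambda$ subgroups $N$. Well-order them so
    that each has fewer than $\lambda$ predecessors.

    We choose recursively elements $x_N\in R_N$ such that the family
    \begin{equation}\label{eq:indep}
        \phi(gx_N),\qquad N\text{ open and normal},\quad g\in G/N,
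    \end{equation}
    is algebraically independent over $k_0$. Suppose that $x_{N'}$ has
    been chosen for all $N'$ preceding $N$, and let $b_1,\dots,b_d$ be
    an $R$-basis of $R_N$. Let $k_N\subset\bar E$ be the field
    generated over $k_0$ by all $\phi(gx_{N'})$ for these $N'$ and all
    $\phi(gb_i)$. Then $\trdeg_{k_0}k_N<\lambda$, so there are
    $t_1,\dots,t_d\in R$ whose residues are algebraically independent
    over $k_N$. Put $x_N=\sum t_ib_i$. Because $R_N$ is Galois, the
    square matrix $(gb_i)_{g,i}$ is invertible over $R_N$. The $d$
    elements $\phi(gx_N)$ are therefore obtained from the $\phi(t_i)$
    by an invertible matrix over $k_N$, and they are algebraically
    independent over $k_N$. This completes the recursion.

    Let $B$ be the $k_0$-subalgebra of $\tilde R$ generated by all
    $gx_N$. By the independence of \eqref{eq:indep}, $B$ is a
    polynomial ring on which $\phi$ is injective, and $G$ permutes its
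    variables faithfully. If $0\ne b\in B$, then the product of the
    finitely many conjugates of $b$ is a nonzero element of $B\cap R$.
    Its residue is nonzero, so it is a unit of $R$, and $b$ is a unit
    of $\tilde R$. Hence $\tilde R$ contains the field of fractions
    $L$ of $B$. The field $K=L^G$ lies in $R$, and $L/K$ is Galois.

    By Zorn's lemma there is a subfield $M$ of $\tilde R$ which is
    maximal among those containing $L$ and separable algebraic over
    it. A separable polynomial over $M$ defines a finite \'etale
    $\tilde R$-algebra and so has a root in $\tilde R$. Applying this
    to irreducible polynomials, we see that $M$ is a separable closure
    of $K$.

    We claim that $G$ preserves $M$. Let $z\in M$, and let
    $f=\prod(X-z_i)$, with $z_i\in M$, be its minimal polynomial over
    $K$. The differences $z_i-z_j$ with $i\ne j$ are units, so
    $\tilde R[X]/(f)$ is a product of copies of $\tilde R$. As
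    $\tilde R$ has no nontrivial idempotents, the $z_i$ are the only
    roots of $f$ in $\tilde R$. Thus $gz\in M$ for every $g\in G$, as
    claimed.

    Now $G$ acts smoothly and faithfully on the separably closed field
    $M$, and we take $F=M^G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:push}]
    Let $R=A\times_kE$ be the inverse image of $E$ in $A$. It is a
    local $C$-algebra with residue field $E$. By
    Theorem~\ref{th:local}, it is enough to identify $\pi_1(R)$ with
    the pushout.

    Since $A\to k$ is onto, Milnor's patching theorem \cite[\S 2]{Mi}
    applies. It says that base change identifies finitely generated
    projective $R$-modules with triples consisting of such a module
    over $A$, such a module over $E$, and an isomorphism between their
    extensions to $k$. The equivalence respects tensor products, and
    hence algebra structures. A finite free algebra over a local ring
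    is \'etale if and only if its reduction to the residue field is
    \'etale. The same description therefore holds for finite \'etale
    algebras.

    Use a separable closure of $k$ as the base point for all four
    rings. Finite \'etale $R$-algebras then correspond to finite sets
    with actions of $\pi_1(A)$ and $G_E$ which induce the same action
    of $G_k$. These are the finite sets with an action of the pushout,
    and the theorem follows.
\end{proof}

\section{Invariants of Pushouts}\label{se:push}

We shall keep one map $\epsilon\colon H\to\Pi$ fixed and vary the
other map $\iota\colon H\to\Gamma$. In this section we show that the
solvable quotients of the pushout see $\iota$ only modulo terms of the
derived series, while under suitable hypotheses the pushout itself
determines $\Gamma/\ncl{\iota(H)}$. Here $\ncl{\ \cdot\ }$ denotes
normal closure. We will use the following maps.

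\begin{proposition}\label{pr:maps}
    Let $H$ and $S$ be free profinite groups of countably infinite
    rank. There exist homomorphisms $\iota_j\colon H\to S$, $j\ge 0$,
    with the following properties.
    \begin{enumerate}
        \item For all $i$, $j$ and $n$ there is an automorphism
        $\alpha$ of $S$ such that $\alpha\iota_i\equiv\iota_j$ modulo
        $D^nS$.
        \item For each prime $p$, the groups
        $T_j=(S/\ncl{\iota_j(H)})(p)$ have trivial center and are
        pairwise nonisomorphic.
    \end{enumerate}
\end{proposition}

We need two facts about pro-$p$-groups. Let $G=X\star_JY$, where $J$
is a common subgroup of $X$ and $Y$, and suppose that $X$ and $Y$
embed in $G$.
\begin{enumerate}
    \item[(T1)] A solvable subgroup $B$ of $G$ is conjugate into $X$
    or $Y$, or else it has a normal subgroup $B_0$, conjugate into
    $J$, such that $B/B_0$ is $\Zp$ or the infinite dihedral
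    pro-$2$-group. (See \cite[\S\S 3--4]{RZ1}; this comes from the
    action of $G$ on its standard pro-$p$ tree.)
    \item[(T2)] If $J=1$, then $X\cap gXg^{-1}=1$ for $g\notin X$, and
    likewise for $Y$ \cite[Theorem~9.1.12]{RZ2}. Hence the centralizer
    of a nontrivial element of a factor lies in that factor.
\end{enumerate}
When $J=1$, (T1) shows that a solvable subgroup containing a copy of
$\Zp^2$ is conjugate into a factor.

\begin{lemma}\label{le:solv}
    Let $\epsilon\colon H\to\Pi$ and
    $\iota,\iota'\colon H\to\Gamma$ be homomorphisms of profinite
    groups, or of pro-$p$-groups, with pushouts $G$ and $G'$. Suppose
    that $\alpha\iota\equiv\iota'$ modulo $D^n\Gamma$ for an
    automorphism $\alpha$ of $\Gamma$. Then the identity of $\Pi$ and
    $\alpha$ induce an isomorphism $G/D^nG\simeq G'/D^nG'$.
\end{lemma}

\begin{proof}
    A homomorphism from $G$ to a group of derived length at most $n$
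    is a pair $(\phi,\psi)$ of homomorphisms from $\Pi$ and $\Gamma$
    with $\phi\epsilon=\psi\iota$. Since $\psi$ is trivial on
    $D^n\Gamma$, this condition is equivalent to
    $\phi\epsilon=\psi\alpha^{-1}\iota'$. The two quotients thus have
    the same universal property.
\end{proof}

For a pro-$p$-group $G$, let $M(G)$ be the subgroup generated by all
subgroups isomorphic to $\Zp^3$. It is a characteristic subgroup.

\begin{lemma}\label{le:inv}
    Let $S$ be a free pro-$p$-group and let $\Gamma$ be $S$ or
    $\Zp\times S$. Let $G=P\star_H\Gamma$ be the pushout of
    homomorphisms $\epsilon\colon H\to P$ and
    $\iota\colon H\to S\subset\Gamma$ of pro-$p$-groups. Suppose that
    $\epsilon$ has a left inverse and that the image of $P$ in $G$
    lies in $M(G)$. Then
    \begin{equation*}
        G/M(G)\simeq\Gamma/\ncl{\iota(H)}.
    \end{equation*}
\end{lemma}

\begin{proof}
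    Let $\rho$ be the left inverse. The map $\iota\rho$ and the
    identity of $\Gamma$ define a retraction $G\to\Gamma$, so $\Gamma$
    embeds in $G$. Let $\bar P$ be the image of $P$ and let
    $J=\iota(H)$. By the universal property,
    $G=\bar P\star_J\Gamma$, and (T1) applies to this decomposition.

    Abelian subgroups of $S$ are procyclic. Hence $J$ contains no copy
    of $\Zp^2$, and $\Gamma$ contains no copy of $\Zp^3$. By (T1),
    every copy of $\Zp^3$ in $G$ is conjugate into $\bar P$. Together
    with the hypothesis this gives $M(G)=\ncl{\bar P}$, and
    $G/\ncl{\bar P}=\Gamma/\ncl{\iota(H)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:maps}]
    Let $x_1,x_2,\dots$ be a basis of $S$ and let $h_{l,t}$,
    $l,t\ge 1$, be a basis of $H$, both converging to $1$. Let
    $\hat F_2$ be the free profinite group on two letters. For each
    $l\ge1$ choose a sequence $w_{l,1},w_{l,2},\dots$ which converges
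    to $1$ and generates $D^l\hat F_2$. Define
    \begin{equation*}
        \iota_j(h_{l,t})=w_{l,t}(x_{j+2l-1},x_{j+2l}).
    \end{equation*}
    An open normal subgroup of $S$ contains all but finitely many of
    these elements, so $\iota_j$ is a well-defined homomorphism.

    (1). If $l\ge n$, then $\iota_i(h_{l,t})$ and $\iota_j(h_{l,t})$
    lie in $D^nS$. We may therefore take for $\alpha$ the automorphism
    given by any permutation of the basis which sends $x_{i+s}$ to
    $x_{j+s}$ for $1\le s\le 2n$.

    (2). Let $B_l$ be the subgroup of $T_j$ generated by the images of
    $x_{j+2l-1}$ and $x_{j+2l}$. It is a retract of $T_j$, isomorphic
    to $\hat F_2(p)/D^l\hat F_2(p)$. Each defining relation of $T_j$
    involves the generators of just one $B_l$. Hence $T_j$ is the free
    product of $B_1$ and a nontrivial group, and its center is trivial
    by (T2). For the same reason $T_j=S_j\star T$, where $S_j$ is free
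    on $x_1,\dots,x_j$ and $T$ is generated by the $B_l$.

    Let $N_j$ be the subgroup of $T_j$ generated by all solvable
    subgroups containing a copy of $\Zp^2$. Each $B_l$ is such a
    subgroup, since it contains the abelianization of the nonabelian
    free pro-$p$-group $D^{l-1}\hat F_2(p)$. Conversely, by (T1) each
    such subgroup is conjugate into $S_j$ or $T$, and the free group
    $S_j$ contains no $\Zp^2$. Thus $N_j=\ncl{T}$ and
    $T_j/N_j\simeq S_j$. The isomorphism class of $T_j$ therefore
    determines $j$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{se:proof}

In sections~\ref{se:proof}--\ref{se:pi} we use the following notation.
The groups $H$ and $S$ are nontrivial free profinite groups of at most
countable rank, $\Gamma=\Zh\times S$, and $\Ic$ is a countable set of
homomorphisms $H\to S\subset\Gamma$.

Let $\Omega$ be an algebraically closed extension of $C$ of
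transcendence degree $\kappa$. By Douady's theorem \cite{Do},
$G_{\Omega(s)}$ is free of rank $\kappa$. Hence $H$ and $S$ are
absolute Galois groups of algebraic extensions of $\Omega(s)$. Choose
such an extension $E_0$ with group $S$, and let $E$ be the
henselization of $E_0(t)$ at $t=0$. Then $G_E\simeq\Gamma$ and
$\vert E\vert=\trdeg_CE=\kappa$.

We first realize all the maps in $\Ic$ over a single field. The
argument extends the realization of projective groups in \cite{LvdD}.

\begin{lemma}\label{le:k}
    There exist a field $k\supset\Omega$ of cardinality $\kappa$ and
    an isomorphism $G_k\simeq H$ such that every $\iota\in\Ic$ is
    induced by an $\Omega$-embedding $\bar E\to\bar k$ of algebraic
    closures carrying $E$ into $k$.
\end{lemma}

\begin{proof}
    Let $L_0$ be an algebraic closure of $\Omega(s)$, with a smooth
    faithful action of $H$ over $\Omega$. For $\iota\in\Ic$ let
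    $L_\iota$ be a copy of $\bar E$ on which $H$ acts through $\iota$.
    Since $\Omega$ is algebraically closed, the tensor product over
    $\Omega$ of $L_0$ and all the $L_\iota$ is a domain. Its field of
    fractions $L$ has cardinality $\kappa$, and $H$ acts on it
    smoothly and faithfully. Since $H$ is free, the surjection
    $G_{L^H}\to\Gal(L/L^H)=H$ has a section. Let $k\subset\bar L$ be
    the fixed field of its image. Then $G_k\simeq H$ acts on the
    subfield $L_\iota$ of $\bar k=\bar L$ through $\iota$, as
    required.
\end{proof}

Fix such a field $k$ and identify $G_k$ with $H$. Set
\begin{equation*}
    A=k[x,y]_{(x,y)},\qquad \Pi=\pi_1(A).
\end{equation*}
The maps $k\to A\to k$ give $\epsilon\colon H\to\Pi$ and
$\rho\colon\Pi\to H$ with $\rho\epsilon=\mathrm{id}$. For
$\iota\in\Ic$ let $G_\iota=\Pi\star_H\Gamma$ be the pushout of
$\epsilon$ and $\iota$. By Lemma~\ref{le:k} and Theorem~\ref{th:push},
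\begin{equation*}
    G_\iota\simeq G_{F_\iota}
\end{equation*}
for a field $F_\iota\supset C$ of cardinality $\kappa$. The map
$\iota\rho$ and the identity define a retraction
$r\colon G_\iota\to\Gamma$. In particular $\Gamma(p)$ embeds in
$G_\iota(p)$.

The properties of $\Pi$ that we need are collected in the next
proposition, whose proof occupies section~\ref{se:pi}. We write
$\Phi(G)$ for the Frattini subgroup of a pro-$p$-group $G$.

\begin{proposition}\label{pr:pi}
    Let $p$ be a prime, $\iota\in\Ic$, and $G=G_\iota(p)$. Write
    $H^1(G,\Fp)=U\oplus V$, where $U$ is the kernel of restriction to
    $\Gamma(p)$ and $V=r^*H^1(\Gamma(p),\Fp)$.
    \begin{enumerate}
        \item The image of $\Pi$ in $G$ is generated by subgroups
        $Z\simeq\Zp^3$ with $Z\not\subset\Phi(G)$.
        \item Let $v_1,v_2\in H^1(G,\Fp)\setminus V$. There is a
        linear form $\mu$ on $H^1(G,\Fp)$, nonzero on $U$, such that
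        $w\cup v_1\ne0$ and $w\cup v_2\ne0$ whenever $\mu(w)\ne0$.
    \end{enumerate}
\end{proposition}

\begin{lemma}\label{le:coh}
    Let $F$ and $F'$ be fields containing $C$. An isomorphism
    $G_F/D^2G_F\simeq G_{F'}/D^2G_{F'}$ induces isomorphisms of graded
    rings $H^*(G_F,\Z/m)\simeq H^*(G_{F'},\Z/m)$ for all $m\ge2$, and
    an isomorphism $W(F)\simeq W(F')$.
\end{lemma}

\begin{proof}
    We may assume that $m$ is a prime power. For $G=G_F$ put
    $G^{(2)}=G^m[G,G]$ and $G^{(3)}=(G^{(2)})^m[G^{(2)},G]$. By
    \cite[Theorem~A]{CEM}, inflation maps the subring of
    $H^*(G/G^{(3)},\Z/m)$ generated in degree $1$ isomorphically onto
    $H^*(G,\Z/m)$. Since $D^2G\subset G^{(3)}$, the first assertion
    follows. For $m=2$ we obtain an isomorphism of square class groups
    which preserves the splitting of quaternion algebras. As $-1$ is a
    square in both fields, Harrison's criterion
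    \cite[Chapter~XII, \S 1]{L} gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
    Take $H$, $S$ and $\Ic=\{\iota_j\}$ as in
    Proposition~\ref{pr:maps}, and set $F_j=F_{\iota_j}$. Extend the
    automorphisms in Proposition~\ref{pr:maps}(1) to $\Gamma$ by the
    identity on $\Zh$. Then Lemma~\ref{le:solv} gives (1), and
    Lemma~\ref{le:coh} gives (2).

    Let $G=G_{F_j}(p)$. By Proposition~\ref{pr:pi}(1) the hypotheses
    of Lemma~\ref{le:inv} hold with $P=\Pi(p)$, so that
    \begin{equation*}
        G/M(G)\simeq\Zp\times T_j.
    \end{equation*}
    By Proposition~\ref{pr:maps}(2), the quotient of this group by its
    center is $T_j$, and $T_j$ determines $j$. This proves (3).
\end{proof}

\section{Direct Factors that are not Free Factors}\label{se:dec}

\begin{proof}[Proof of Theorem~\ref{th:dec}]
    Let $H=\Zh$ and let $S$ be free of rank $2$. Choose a nontrivial
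    element of the second derived subgroup of the abstract free group
    on a basis of $S$, and let $\iota$ send a generator of $H$ to this
    element. Abstract free groups are residually finite $p$-groups, so
    the image of $\iota(H)$ in $\Gamma(p)$ is nontrivial for every
    $p$. Let $o\colon H\to S$ be the trivial homomorphism, take
    $\Ic=\{\iota,o\}$, and set $F=F_\iota$ and $F''=E$.

    The group $\bar\Pi=\Pi/\ncl{\epsilon(H)}$ is the pushout of
    $\Pi\leftarrow G_k\to G_\Omega=1$. By Theorem~\ref{th:push} it is
    the absolute Galois group of a field $F'\supset C$ of cardinality
    $\kappa$. In the rest of the proof cohomology has coefficients in
    $\Fp$, and $G=G_\iota(p)$.

    (1). By Lemmas~\ref{le:solv} and \ref{le:coh},
    $H^*(G_\iota)\simeq H^*(G_o)$. Since $G_o=\bar\Pi\star\Gamma$, we
    have $H^*(G_o)=H^*(\bar\Pi)\times H^*(\Gamma)$ by
    \cite[Theorem~4.1.4]{NSW}.

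    Write $H^1(\Gamma)=\Fp\tau\oplus H^1(S)$. By the K\"unneth
    formula $H^*(\Gamma)$ is finite, $H^2(\Gamma)=\tau\otimes H^1(S)$,
    and
    \begin{equation*}
        (a\tau+s)\cup(a'\tau+s')=\tau\otimes(as'-a's).
    \end{equation*}
    Thus the second factor has zero radical. The space
    $H^1(\bar\Pi)$ is the space $U$ of Proposition~\ref{pr:pi} for the
    map $o$. It is nonzero because it contains the Kummer class of
    $1-x$. Taking $v_1=v_2$ in Proposition~\ref{pr:pi}(2), and
    recalling that inflation from the maximal pro-$p$ quotient is
    injective on $H^2$, we see that the first factor has zero radical.

    (2). Suppose that $G=X\star Y$ with $X$ and $Y$ nontrivial. Then
    $H^1(G)=V_X\oplus V_Y$, where $V_X$ consists of the characters
    trivial on $Y$ and $V_Y$ of those trivial on $X$. Moreover the cup
    product of an element of $V_X$ and an element of $V_Y$ is zero.

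    We claim that $V_X$ or $V_Y$ is contained in $V$. Otherwise choose
    $v_1\in V_X\setminus V$ and $v_2\in V_Y\setminus V$, and let $\mu$
    be as in Proposition~\ref{pr:pi}(2). Then $\mu$ vanishes on $V_X$,
    which annihilates $v_2$, and on $V_Y$, which annihilates $v_1$.
    This contradicts $\mu\ne0$. We may therefore assume that
    $V_Y\subset V$.

    Let $\bar P$ be the image of $\Pi$ in $G$. Since $r(\bar P)$ is
    the image of $\iota(H)$, it lies in the commutator subgroup of
    $\Gamma(p)$. Hence all characters in $V$, and so all those in
    $V_Y$, vanish on $\bar P$. Let $Z\subset\bar P$ be one of the
    subgroups in Proposition~\ref{pr:pi}(1). By (T1), $Z$ is conjugate
    into $X$ or $Y$. In the second case $V_X$ would vanish on $Z$ as
    well, contrary to $Z\not\subset\Phi(G)$. It follows that $\bar P$
    lies in the kernel of the projection $\pi\colon G\to Y$.

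    The center of $\Gamma(p)$ is nontrivial and lies in a copy of
    $\Zp^2$. By (T1) and (T2), $\Gamma(p)$ is conjugate into $X$ or
    $Y$. In the first case $\pi$ is trivial on $\bar P$ and on
    $\Gamma(p)$, which generate $G$, so $Y=1$. In the second case
    $\pi$ is injective on $\Gamma(p)$. This is impossible, because the
    image of $\iota(H)$ is a nontrivial subgroup of
    $\Gamma(p)\cap\bar P$.

    (3). The isomorphism in (1) comes from the identity maps of $\Pi$
    and $\Gamma$. It preserves $U$, the space of characters trivial on
    $\Gamma$, and $V$, which here is the space of characters trivial
    on $\Pi$. The two factors of $H^*(G_F)$ are therefore generated by
    $U$ and by $V$. The second one is $r^*H^*(\Gamma)$, and
    restriction to $\Gamma$ is the projection onto it.

    Suppose that restriction to $G_L$ is the other projection. By the
    norm residue theorem, passing to maximal pro-$p$ quotients does
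    not change these cohomology rings \cite{CEM}. The homomorphism
    $G_L(p)\star\Gamma(p)\to G$ is then bijective on $H^1$ and $H^2$,
    and so is an isomorphism of pro-$p$-groups. This contradicts (2).
\end{proof}

\begin{proof}[Proof of Corollary to Theorem~\ref{th:dec}]
    Take $p=2$. By (1), the quaternion pairing on the square classes
    of $F$ is nondegenerate and is the product of those of $F'$ and
    $F''$. Under the equivalence between quaternionic structures and
    abstract Witt rings \cite{Ma}, this says that $W(F)$ is the direct
    product of $W(F')$ and $W(F'')$. Now apply (2).
\end{proof}

\section{The Group $\Pi$ and its Cohomology}\label{se:pi}

This section is devoted to the proof of Proposition~\ref{pr:pi}.

Fix a compatible system of primitive $p$-power roots of unity in $C$.
Each unit $a$ of $A$ then has a Kummer character
$\chi_a\colon\Pi\to\Zp$, and we denote its reduction modulo $p$ by
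$(a)$. We use the same notation over fields. Let $\Pc$ be the set of
irreducible $f\in k[x,y]$ with $f(0,0)=1$. Since $A$ is local and
$k[x,y]$ is factorial,
\begin{equation}\label{eq:kummer}
    H^1(\Pi,\Fp)=A^\times/A^{\times p}
    =k^\times/k^{\times p}\oplus\bigoplus_{f\in\Pc}\Fp\cdot(f).
\end{equation}
Restriction along $\epsilon$ is the projection onto the first summand.
If $a(0,0)=1$, then $\chi_a\epsilon=0$, so $\chi_a$ extends to a
character of $G$ which is trivial on $\Gamma(p)$. It follows that the
classes $(f)$, $f\in\Pc$, form a basis of $U$.

By a \emph{flag} we mean a triple $(f,g,z)$, where $f\in\Pc$, $g$ is a
polynomial with $g(0,0)=1$, and $z$ is a closed point of the affine
plane over $k$ at which $f$ and $g$ generate the maximal ideal. A
point of the curve $f=0$ is different from the origin. By the Chinese
remainder theorem, each $f\in\Pc$ and each regular closed point $z$ of
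this curve therefore belong to a flag.

Fix a flag. The completed local ring at $z$ is $k(z)[[f,g]]$, so we
have a $k$-embedding of $A$ into the field
\begin{equation*}
    K=k(z)((g))((f)).
\end{equation*}
Since $k$ has characteristic $0$ and contains all roots of unity,
$\chi_f$, $\chi_g$ and restriction give an isomorphism
\begin{equation*}
    G_K(p)\simeq\Zp^2\times G_{k(z)}(p).
\end{equation*}
Every $a\in K^\times$ is the product of a monomial $f^mg^nc$, with
$c\in k(z)^\times$, and an element having roots of all orders in $K$.
On $G_K(p)$ we then have
\begin{equation}\label{eq:flag}
    \chi_a=m\chi_f+n\chi_g+\chi_c.
\end{equation}
If $a\in A^\times$, then $m$ is the exponent of $f$ in $a$. If $m=0$,
then $n$ is the order at $z$ of the restriction of $a$ to the curve
$f=0$. If $a$ is a polynomial with $a(z)\ne0$, then $m=n=0$ and
$c=a(z)$. The embedding of $A$ induces, up to conjugacy, a
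homomorphism $\delta\colon G_K(p)\to\Pi(p)$, and $\rho\delta$ is
trivial on the factor $\Zp^2$.

\begin{proof}[Proof of Proposition~\ref{pr:pi}(1)]
    We first show that the images of the maps $\delta$, for all flags,
    generate $\Pi(p)$. It is enough to show that a class
    $(c)+\sum m_f(f)$ in \eqref{eq:kummer} which vanishes on all of
    them is zero. Using a flag for each $f$, we find from
    \eqref{eq:flag} that all $m_f$ are zero. Using the flag
    $(1-x,\,1-y,\,(1,1))$, for which $k(z)=k$, we find that $(c)=0$.

    Now fix a flag. The group $G_{k(z)}$ is open in the nontrivial
    free group $H$. Hence $G_{k(z)}(p)$ is a nontrivial free
    pro-$p$-group, and it is generated by the elements $\sigma$
    outside its Frattini subgroup. For such a $\sigma$ choose
    $c\in k(z)^\times$ with $\chi_c(\sigma)\in\Zp^\times$. Choose a
    polynomial $a$ with $a(0,0)=1$ and $a(z)=c$. The characters
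    $\chi_f$, $\chi_g$ and $\chi_a$ are defined on $G$, and by
    \eqref{eq:flag} the composite
    \begin{equation*}
        \Zp^2\times\langle\sigma\rangle
        \xrightarrow{\ \delta\ }\Pi(p)\longrightarrow G
        \xrightarrow{(\chi_f,\chi_g,\chi_a)}\Zp^3
    \end{equation*}
    is an isomorphism. The image $Z$ of
    $\Zp^2\times\langle\sigma\rangle$ in $G$ is therefore isomorphic
    to $\Zp^3$ and is not contained in $\Phi(G)$. As the flag and
    $\sigma$ vary, these subgroups generate the image of $\Pi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:pi}(2)]
    For $i=1,2$, the component of $v_i$ in $U$ is $(u_i)$, where $u_i$
    is a nonempty product of distinct elements of $\Pc$ raised to
    exponents between $1$ and $p-1$. Let $u$ be the product of the
    distinct irreducible factors of $u_1u_2$. Since $k$ has
    characteristic $0$, a general line over $k$ avoids the origin and
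    meets the curve $u=0$ in $\deg u$ distinct geometric points of the
    affine plane. Let $\ell\in\Pc$ be the equation of such a line.

    The restriction of $u$ to the line is squarefree, and no factor of
    $u$ becomes constant on it. For $i=1,2$ there is thus a closed
    point $z_i$ of the line at which the restriction of $u_i$ has
    order $n_i\not\equiv0\pmod p$. Choose flags $(\ell,g_i,z_i)$.

    Define $\mu(w)$ to be the coefficient of $(\ell)$ in the component
    of $w$ in $U$. Then $\mu$ is nonzero on $U$. Pull classes back
    along the homomorphism $\Zp^2\to G$ given by the $i$th flag.
    Classes in $V$ pull back to zero, because $\rho\delta$ is trivial
    on $\Zp^2$. By \eqref{eq:flag}, $v_i$ pulls back to $n_i(g_i)$,
    and $w$ pulls back to $\mu(w)(\ell)+n(g_i)$ for some $n$. The ring
    $H^*(\Zp^2,\Fp)$ is the exterior algebra on $(\ell)$ and $(g_i)$.
    Hence $w\cup v_i$ pulls back to
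    \begin{equation*}
        \mu(w)\,n_i\,(\ell)\cup(g_i),
    \end{equation*}
    which is nonzero if $\mu(w)\ne0$.
\end{proof}

\section{Families of Pro-$p$ Absolute Galois Groups}\label{se:prop}

The fields constructed so far have algebraic extensions of degree
prime to $p$. We now show that the answer to (A) is also negative for
fields without such extensions.

\begin{theorem}\label{th:prop}
    Let $p$ be a prime. There exist fields $F_0,F_1,F_2,\dots$
    containing $C$ whose absolute Galois groups are pairwise
    nonisomorphic pro-$p$-groups and which satisfy (1) and (2) of
    Theorem~\ref{th:main}.
\end{theorem}

The pushouts in this section are taken among pro-$p$-groups, so
Theorem~\ref{th:push} is not available. We replace $\Pi$ by a group
built in countably many steps, each of which uses the following lemma.

\begin{lemma}\label{le:step}
    Let $G$ be a pro-$p$-group acting smoothly on an algebraically
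    closed field $L$ of characteristic $0$. There exist an
    algebraically closed field $L^+\supset L$, a pro-$p$-group
    $\Sigma$ acting smoothly and faithfully on $L^+$, and a surjection
    $\Sigma\to G$ through which $\Sigma$ acts on $L$, with the
    following properties. Let $\beta\colon\Zp^3\to G$ be a
    homomorphism.
    \begin{enumerate}
        \item If $\beta$ factors through the first coordinate, then it
        lifts to an injection $\Zp^3\to\Sigma$.
        \item If $\Zp^3$ acts faithfully on $L$ through $\beta$, then
        $\beta$ lifts to $\Sigma$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Adjoin to $L$ a variable $x_{gN}$ for each coset $gN$ of each open
    normal subgroup $N$ of $G$, and let $G$ permute these variables.
    The action on the resulting field $L'$ is smooth and faithful. Put
    $K=(L')^G$. Let $t=(t_1,t_2,t_3)$ be three further variables,
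    fixed by $G$, and let $L^+$ be an algebraic closure of $L'(t)$.
    Restriction to $L'(t)$ maps $\Delta=\Gal(L^+/K(t))$ onto $G$. Let
    $\Delta_0$ be the kernel, and let $\Sigma$ be a $p$-Sylow subgroup
    of $\Delta$.

    Since $G$ is a pro-$p$-group, $\Sigma$ maps onto $G$, so that
    $\Delta=\Sigma\Delta_0$. Every pro-$p$-subgroup of $\Delta$ can
    therefore be conjugated into $\Sigma$ by an element of $\Delta_0$.
    It is thus enough to find the required lifts in $\Delta$.

    (1). Since $\Zp$ is projective, $\beta$ lifts to
    $\tilde\beta\colon\Zp^3\to G_K$. The absolute Galois group of
    $K((t_1))((t_2))((t_3))$ is $G_K\times\Zh^3$. It embeds in
    $\Delta$, compatibly with the maps to $G$, because the algebraic
    closure of this field is generated by $\bar K$ and the roots of
    the $t_i$. Then $b\mapsto(\tilde\beta(b),b)$ is an injective lift.

    (2). Here $\beta$ is injective. Let $B$ be its image and put
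    $K_0=L^B$, so that $B=G_{K_0}$. For each $N$, the group $B$ acts
    semilinearly on the $L$-span of the $x_{gN}$, and by Hilbert's
    Theorem 90 this space has a basis fixed by $B$. Hence
    $L'(t)=L(T)$ for a set $T$ of independent variables fixed by $B$.
    The inverse image of $B$ in $\Delta$ is $G_{K_0(T)}$, and we need
    a section of the restriction $G_{K_0(T)}\to G_{K_0}$. Give the
    $\Q$-vector space $\Lambda$ with basis $T$ a lexicographic order,
    and embed $K_0(T)$ in the field of Hahn series $K_0((\Lambda))$.
    The latter is henselian with divisible value group and residue
    field $K_0$ of characteristic $0$. Its absolute Galois group maps
    isomorphically onto $G_{K_0}$, and this gives the section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:prop}]
    Replace the groups and maps $\iota_j\colon H\to S$ of
    Proposition~\ref{pr:maps} by their maximal pro-$p$ quotients. We
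    construct pro-$p$-groups $P_m$, $m\ge0$, with surjections
    $P_{m+1}\to P_m$ and compatible maps $\epsilon_m\colon H\to P_m$.
    Write $G_{m,j}=P_m\star_HS$ for the pushout of $\epsilon_m$ and
    $\iota_j$. At the same time we construct algebraically closed
    fields $L_{m,j}$ with smooth actions of $G_{m,j}$.

    Start with $P_0=H$, $\epsilon_0=\mathrm{id}$, and $L_{0,j}=C$ with
    the trivial action. Given stage $m$, apply Lemma~\ref{le:step} to
    $G_{m,j}$ and $L_{m,j}$ for each $j$. We obtain a field
    $L_{m+1,j}=L_{m,j}^+$ and a surjection $\Sigma_j\to G_{m,j}$.
    Define
    \begin{equation*}
        P_{m+1}\subset P_m\times\prod_j\Sigma_j
    \end{equation*}
    to be the group of all $(g,(\sigma_j))$ such that $g$ and
    $\sigma_j$ have the same image in $G_{m,j}$ for every $j$. It maps
    onto $P_m$. Since $S$ is free, the map $S\to G_{m,j}$ lifts to
    $\lambda_j\colon S\to\Sigma_j$, and we set
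    $\epsilon_{m+1}=(\epsilon_m,(\lambda_j\iota_j))$. The projection
    $P_{m+1}\to\Sigma_j$ and $\lambda_j$ agree on $H$. The natural map
    of pushouts therefore factors as
    \begin{equation}\label{eq:factor}
        G_{m+1,j}\longrightarrow\Sigma_j\longrightarrow G_{m,j},
    \end{equation}
    and we let $G_{m+1,j}$ act on $L_{m+1,j}$ through $\Sigma_j$. This
    completes the recursion.

    Let $P=\varprojlim P_m$, let $\epsilon\colon H\to P$ be the limit
    of the $\epsilon_m$, and let $G_j=P\star_HS$ be the pushout of
    $\epsilon$ and $\iota_j$. Every homomorphism from $P$ to a finite
    group factors through some $P_m$, so $G_j=\varprojlim G_{m,j}$.
    This group acts smoothly on the algebraically closed field
    $L_j=\bigcup_mL_{m,j}$. By \eqref{eq:factor}, an element acting
    trivially on $L_{m+1,j}$ has trivial image in $G_{m,j}$. The
    action is therefore faithful, and $G_j$ is the absolute Galois
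    group of $F_j=L_j^{G_j}\supset C$. Since $P$ and $\epsilon$ do not
    depend on $j$, Proposition~\ref{pr:maps}(1) and
    Lemmas~\ref{le:solv} and \ref{le:coh} give (1) and (2) of
    Theorem~\ref{th:main}.

    It remains to distinguish the $G_j$. Call a homomorphism
    $\Zp^3\to P_m$ \emph{faithful} if the induced action on $L_{m,j}$
    is faithful for every $j$. By Lemma~\ref{le:step}(1) and the
    definition of $P_{m+1}$, each $g\in P_m$ is the image of
    $\zeta(1,0,0)$ for some faithful $\zeta\colon\Zp^3\to P_{m+1}$. By
    Lemma~\ref{le:step}(2), a faithful homomorphism lifts to the next
    stage, and the lift is again faithful. Hence $\zeta$ lifts to a
    homomorphism $\Zp^3\to P$ whose composite with each $P\to G_j$ is
    injective. The images of these lifts generate a subgroup of $P$
    which maps onto every $P_m$, and so they generate $P$.

    Thus the image of $P$ in $G_j$ lies in $M(G_j)$. The projection
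    $P\to P_0=H$ is a left inverse of $\epsilon$. Lemma~\ref{le:inv},
    with $\Gamma=S$, now gives $G_j/M(G_j)\simeq T_j$, and these
    groups are pairwise nonisomorphic by
    Proposition~\ref{pr:maps}(2).
\end{proof}

\end{document}
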